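\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\d{\partial}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cD{\mathcal D}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cR{\mathcal R}
\def\bY{\mathbf Y}
\def\jt{\langle\tau\rangle}
\def\ddj{\dot\Delta_j}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The large capillarity limit of the compressible Navier-Stokes-Korteweg equations with density variations of order one}
\author{Claude}
\date{Autonomous unpublished manuscript}
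\maketitle

\begin{abstract}
We study the Navier-Stokes-Korteweg equations with general coefficients as the capillarity $\kappa$ tends to infinity. Song obtained global solutions with large velocity when the initial density is within $O(\kappa^{-1/2})$ of a constant. In dimension $d\ge3$ we allow a localized density variation that does not depend on $\kappa$. The flow then begins with an Euler-Korteweg layer, which transports and creates vorticity. If this layer disperses, as it does for small variations, the limit is an incompressible flow with a new, explicit initial datum, and the solution is global for large $\kappa$ whenever that flow is global.

Secondly, in dimension two we prove global well-posedness for all data of size at most a small multiple of $\kappa^{1/3}$ in the critical Besov space, the vortical part included.
\end{abstract}

\section{Introduction}
The Korteweg model describes a viscous fluid in which phase boundaries are thin layers of varying density (see \cite{DS}). The density $\rho>0$ and the velocity $u$ solve, on $\R_+\times\R^d$,
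\begin{equation}\label{NSK}
\left\{\begin{array}{l}
\d_t\rho+\dv(\rho u)=0,\\[1mm]
\d_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\mathcal Au+\kappa\rho\nabla\big(m(\rho)\Delta\rho+\frac12m'(\rho)|\nabla\rho|^2\big),
\end{array}\right.
\end{equation}
with $\mathcal Au=\dv(\mu(\rho)(\nabla u+\nabla u^T))+\nabla(\lambda(\rho)\dv u)$ and $(\rho,u)\to(1,0)$ at infinity. We assume that $P,\mu,\lambda,m$ are smooth on $(0,\infty)$, that $m$, $\mu$ and $\nu=2\mu+\lambda$ are positive, and that $m(1)=P'(1)=1$. We write $\mu_*=\mu(1)$ and $\nu_*=\nu(1)$.

Smooth solutions were constructed by Hattori and Li \cite{HL}, and weak solutions by Bresch, Desjardins and Lin \cite{BDL}. The small data theory in critical spaces is due to Danchin and Desjardins \cite{DD} and to Charve, Danchin and Xu \cite{CDX}. Global strong solutions with arbitrarily large data were recently obtained in \cite{HMZ,HGL,GHMZ,HLZ}. These works require algebraic relations between $\mu$, $\lambda$ and $m$, and they use an effective velocity which is real only when the capillarity does not exceed the viscosity.

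The opposite regime $\kappa\to\infty$ was studied by Song \cite{So}, whose Theorem 2.1 is our starting point. Let $\cP$ be the Leray projector and $\cQ=\mathrm{Id}-\cP$. Song takes $u_0$ in the critical space $\dot B^{d/2-1}_{2,1}$ and $\rho_0=1+O(\kappa^{-1/2})$, and assumes that
\begin{equation}\tag{INS}
\d_tv+\cP(v\cdot\nabla v)=\mu_*\Delta v,\qquad \dv v=0,
\end{equation}
has a global solution with datum $\cP u_0$. The conclusion is that (\ref{NSK}) has a global solution for large $\kappa$, and that $\cP u\to v$. Fujii and Li \cite{FL} proved a result of the same kind for the low Mach number limit in the plane. In both, the density tends to a constant with the parameter. For the incompressible Korteweg system see \cite{JLW}.

A natural question is left open: what happens to a \emph{fixed} pair $(\rho_0,u_0)$ as $\kappa\to\infty$? In the variables of \cite{So} such data have size $\sqrt\kappa$ instead of $1$, and the first stage of the motion is quasilinear and inviscid. It is governed by the Euler-Korteweg system without pressure. For the Euler-Korteweg system, local well-posedness is proved in \cite{BDD}. Small irrotational solutions are global when the sound speed is positive \cite{AH}, and the life span with vorticity is estimated in \cite{Au}. For zero sound speed a final state problem is solved in \cite{So2}.

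Our first goal is to answer this question for $d\ge3$ and localized density variations. Our second goal is a polynomial bound for the admissible $\kappa$ when $d=2$.

\section{Reformulation and main results}
We write $s=\frac d2-1$, $B^\sigma=B^\sigma_{2,1}$, $\dot B^\sigma=\dot B^\sigma_{2,1}$ and $\jt=1+\tau$. As in \cite{So}, the density is replaced by
$$\ell=\cL(\rho)=\int_1^\rho\sqrt{m(\varrho)/\varrho}\,d\varrho\in I:=\cL((0,\infty)),\qquad a=\sqrt\kappa\,\ell .$$
We regard $\rho$, $b=\sqrt{\rho m}$, $\tilde\nu=\nu/\rho$, $\tilde\mu=\mu/\rho$ and $h=\int_1^\rho P'(\varrho)\varrho^{-1}d\varrho$ as functions of $\ell$. Then $b(0)=h'(0)=1$ and $d\rho/d\ell=\rho/b$. The letter $c$ denotes any smooth function on $I$, and $f*g$ is a linear combination of products of components of $f$ and $g$. With $(\curl U)_{ij}=\d_jU_i-\d_iU_j$,
$$\cV(\ell,U):=\rho^{-1}\mathcal AU=\nabla(\tilde\nu\dv U)+\dv(\tilde\mu\curl U)+\nabla c(\ell)*\nabla U .$$
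Put $\e=\kappa^{-1/2}$, $\tau=t/\e$ and $U=\e u$. System (\ref{NSK}) becomes
\begin{equation}\label{fast}
\left\{\begin{array}{l}
\d_\tau\ell+U\cdot\nabla\ell+b\dv U=0,\\[1mm]
\d_\tau U+U\cdot\nabla U-\nabla\big(b\Delta\ell+\frac12|\nabla\ell|^2\big)+\e^2\nabla h=\e\cV(\ell,U).
\end{array}\right.
\end{equation}
A solution is called \emph{strong} if, on each finite time interval, $\ell$ stays in a compact subset of $I$, $(\ell,u)\in C(B^{s+1}\times B^s)$ and $(\nabla\ell,u)\in L^2(B^{s+1})$.

For $\e=0$ and $(\ell,U)=(L,\nabla\Phi)$, the function $Z=L+i\Phi$ solves
\begin{equation}\label{EK}
\d_\tau Z=ib(L)\Delta Z+\tfrac i2\nabla Z\cdot\nabla Z,\qquad Z(0)=Z_0 .
\end{equation}
Let $\Gamma$ range over $S=2\tau\d_\tau+x\cdot\nabla$ and $\Omega_{jk}=x_j\d_k-x_k\d_j$. Fix $N_2=10d$, $N_1=100N_2$, $N_0=100N_1$, and set
$$\cN=\sum_{|\alpha|\le2}\|\Gamma^\alpha Z\|_{H^{N_{|\alpha|}}},\qquad \cD=\jt\sum_{|\alpha|\le1}\|\nabla\Gamma^\alpha Z\|_{L^6}.$$

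\begin{defn}
A Schwartz function $Z_0$ is \emph{dispersive} if (\ref{EK}) has a solution $Z\in C^\infty(\R_+;\mathcal S)$ such that $L$ stays in a compact subset of $I$ and $\sup_\tau(\cN+\cD)<\infty$.
\end{defn}

For such a datum let $\chi_\tau$ be the flow of $\nabla\Phi$, and write $(\chi^*f)_i=\sum_j\d_i\chi_j\,f_j\circ\chi$. We shall see that $\chi_\tau$ converges to a diffeomorphism $\chi_\infty$, and that
\begin{equation}\label{v0}
v_0=\cP\,(\chi_\infty^{-1})^*\Big(u_0+\int_0^\infty\chi_\tau^*F_0\,d\tau\Big),\qquad F_0=\cV(L,\nabla\Phi)-\nu_*\nabla\Delta\Phi,
\end{equation}
is well defined in $B^s$ when $u_0\in B^s$.

\begin{thm}\label{main}
Let $d\ge3$. Let $Z_0$ be dispersive, and let $Z_0^\kappa=L_0^\kappa+i\Phi_0^\kappa$ tend to $Z_0$ in $\mathcal S$, for instance $Z_0^\kappa=Z_0$. Let $a_0\in B^{s+1}$ and $u_0\in\dot B^0\cap\dot B^s$. Assume that $\mathrm{(INS)}$ with the datum $v_0$ has a solution
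\begin{equation}\label{vclass}
v\in C_b(\R_+;\dot B^s)\cap L^1(\R_+;\dot B^{s+2}).
\end{equation}
Then for all sufficiently large $\kappa$, system (\ref{NSK}) with the data
\begin{equation}\label{data}
\cL(\rho)|_{t=0}=L_0^\kappa+\kappa^{-1/2}a_0,\qquad u|_{t=0}=\sqrt\kappa\,\nabla\Phi_0^\kappa+u_0
\end{equation}
has a unique global strong solution. The field $\cP u$ is bounded in $L^\infty(\R_+;\dot B^s)$ uniformly in $\kappa$. As $\kappa\to\infty$, for every $t_0>0$,
\begin{gather*}
\sup_{t\ge0}\|\cL(\rho(t))-L(\sqrt\kappa\,t)\|_{L^\infty}+\|\cP u-v\|_{L^2(\R_+;\dot B^{s+1})}\to0,\\
\|\cP u-v\|_{L^\infty(t_0,\infty;\dot B^s)}+\|(\nabla a,\cQ u)\|_{L^2(t_0,\infty;L^\infty)}\to0 .
\end{gather*}
\end{thm}

The next statement shows when the hypothesis on $Z_0$ holds, and that it cannot simply be dropped.

\begin{prop}\label{examples}
Let $d\ge3$ and $Z_0\in\mathcal S$.

(i) There is $\eta_0>0$ such that $Z_0$ is dispersive if $\|(1+|x|^2)Z_0\|_{H^{N_0}}\le\eta_0$.

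(ii) Let $m(\rho)=1/\rho$ and $\Psi=1+e^{i\tau\Delta}(e^{Z_0/2}-1)$. If $\Psi$ has no zero in $\R_+\times\R^d$, then $Z_0$ is dispersive. If $\Psi$ has a zero, then for the data (\ref{data}) the infimum of $\rho$ over the life span of the solution tends to $0$ as $\kappa\to\infty$.
\end{prop}

In particular, the assumption on (INS) made in \cite{So} suffices for densities independent of $\kappa$.

\begin{cor}\label{cor}
Let $d\ge3$ and $u_0\in\dot B^0\cap\dot B^s$. Assume that $\mathrm{(INS)}$ with datum $\cP u_0$ has a solution satisfying (\ref{vclass}). There is $\eta>0$ such that, if $\rho_0-1\in\mathcal S$ and $\|(1+|x|^2)(\rho_0-1)\|_{H^{N_0}}\le\eta$, then (\ref{NSK}) with the fixed data $(\rho_0,u_0)$ has a unique global strong solution for all large $\kappa$.
\end{cor}

\begin{rem}
The scaling of \cite{So} is the case $Z_0^\kappa=0$. More generally, if $Z_0=0$ then $v_0=\cP u_0$. Thus the limit found in \cite{So} persists when one adds a localized compressible part of any size $o(\sqrt\kappa)$.

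It fails at the size $\sqrt\kappa$. Indeed, let $Z_0$ be radial and $\rho_0=\cL^{-1}(L_0)$. Then $F_0$ is a gradient, so it does not contribute to (\ref{v0}). Conservation of mass gives
$$|\chi_\infty(x)|^d=d\int_0^{|x|}\rho_0(\varrho)\varrho^{d-1}d\varrho .$$
If $\rho_0\not\equiv1$, this radial map moves some small ball off itself, and then $v_0\ne\cP u_0$ for any nonzero vorticity supported in that ball. A change of datum across an initial layer is also known in the low Mach number limit of non-isentropic flows \cite{MS}.
\end{rem}

\begin{rem}
For $d=3$, every global solution of $\mathrm{(INS)}$ in $C(\R_+;\dot B^{1/2})$ satisfies (\ref{vclass}), see \cite{GIP}. If $Z_0$ is axisymmetric and $u_0$ is axisymmetric without swirl, then so is $v_0$, and (\ref{vclass}) holds by \cite{LMNP}.

For $m=1/\rho$, $\Phi_0=0$ and $\sqrt{\rho_0}=1+Ae^{-|x|^2}$, we have
$$\Psi=1+A(1+4i\tau)^{-d/2}e^{-|x|^2/(1+4i\tau)}.$$
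There is no zero if $|A|<1$, so the density may be arbitrarily close to vacuum. There is a zero for suitable $A>1$. Hence uniform bounds do not hold for all fixed data.
\end{rem}

Secondly, in the plane we work in exactly the class of \cite{So}.

\begin{thm}\label{plane}
Let $d=2$. There is a constant $C_*$ with the following property. Let $\mathbf y=(\kappa^{-1/2}a,\nabla a,u)$, let its initial value $\mathbf y_0$ belong to $\dot B^0$, and assume
\begin{equation}\label{cubic}
\kappa\ge C_*(1+\|\mathbf y_0\|_{L^2})(1+\|\mathbf y_0\|_{\dot B^0})^2 .
\end{equation}
Then (\ref{NSK}) has a unique global strong solution, and
$$\|\mathbf y\|_{L^\infty(\R_+;\dot B^0)}+\|\mathbf y\|_{L^2(\R_+;\dot B^1)}\le C_*(1+\|\mathbf y_0\|_{L^2})^{1/2}\|\mathbf y_0\|_{\dot B^0}.$$
\end{thm}

\begin{rem}
Since $\dot B^0\subset L^2$, the whole datum may be as large as a fixed multiple of $\kappa^{1/3}$. In \cite{So} the threshold for $\kappa$ is at least exponential in the size of the incompressible flow.

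We do not reach the size $\sqrt\kappa$ when $d=2$, and we do not know whether $1/3$ is optimal. Theorem \ref{main} gives no rates. It also asks for more at low frequencies than \cite{So}, namely $a_0\in L^2$ and $u_0\in\dot B^0$. This is used to control the effect of long waves on the large wave.
\end{rem}

\subsection{Strategy}
We first construct an irrotational wave $z$, which solves (\ref{EK}) with the linear viscosity and pressure added, up to $\tau=\e^{-2}$. Its decay comes from the vector field method \cite{Kl,Si}, which was used uniformly in the viscosity in \cite{Ke}. The gauge weights of \cite{BDD} prevent the loss of derivatives.

We then subtract $z$. The remainder is bounded in the critical norm as long as it is bounded in $L^2_tL^\infty$. In that norm its compressible part tends to zero by dispersion, and its incompressible part tends to $v$. This closes a bootstrap up to $t\approx\e^{-1}$. By then viscosity has reduced the wave to the size $\kappa^{1/8}$, and a refinement of the argument of \cite{So} applies.

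In the plane we use no dispersion. The energy is critical, and we perturb the energy identity by a frequency weight that varies very slowly, in the spirit of frequency envelopes \cite{T}.

We write $f\lesssim g$ for $f\le Cg$, $\|\cdot\|_p$ for the $L^p$ norm, $(f|g)$ for the real part of the $L^2$ product, and $2^*=\frac{2d}{d-2}$. A bar never denotes complex conjugation. Section 3 treats the wave, Section 4 proves Theorem \ref{main}, and Section 5 proves Theorem \ref{plane}. Standard tools are collected in the Appendix.

\section{The capillary wave}
Let $z=\bar\ell+i\bar\phi$ solve, with $z(0)=Z_0^\kappa$,
\begin{equation}\label{wave}
\d_\tau z=i\Delta z+i\e\nu_*\Delta\im z+R,\qquad R=i(\bar b-1)\Delta z+\tfrac i2\nabla z\cdot\nabla z-i\e^2\bar\ell .
\end{equation}
Here $\bar b=b(\bar\ell)$, $\bar\rho=\rho(\bar\ell)$ and $\bar U=\nabla\bar\phi$. The real part of (\ref{wave}) says that $\d_\tau\bar\rho+\dv(\bar\rho\bar U)=0$.

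\begin{prop}\label{decay}
Let $d\ge3$ and let $Z_0$ be dispersive. For small $\e$ the solution $z$ exists on $[0,\e^{-2}]$, and $\bar\ell$ stays in a fixed compact subset of $I$. We have $z\to Z$ in $C([0,T];\mathcal S)$ for every $T$, and
\begin{equation}\label{rates}
\begin{gathered}
\|z\|_{H^{5d}}+\e\tau\|\Delta z\|_{H^{5d}}\lesssim1,\qquad \|z\|_{W^{5d,\infty}}\lesssim\jt^{-3/4},\qquad \|\Delta z\|_{W^{5d,\infty}}\lesssim\jt^{-3/2},\\
\|\nabla z\|_{W^{5d,\infty}}\lesssim\jt^{-9/8},\qquad \|\nabla z\|_{W^{5d,4d}}\lesssim\jt^{-21/20}.
\end{gathered}
\end{equation}
The same bounds hold for $Z$, with $\e=0$, on $\R_+$.
\end{prop}

\begin{proof}
Define $\cN$ and $\cD$ for $z$. In Steps 1--3, $\e\ge0$ is small and $\tau\le\e^{-2}$. We assume that $\bar\ell$ lies in a compact interval $I_0\subset I$ and that $\cN+\cD\le B$. The constants $C$ do not depend on $B$, and $C_B$ is nondecreasing in $B$. Decay estimates need only be checked for $\tau\ge1$.

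\medskip\noindent{\it Step 1: Interpolation.}
Let $f=\Gamma^\alpha z$ with $|\alpha|\le1$, and let $k=N_2+2$. Interpolating between $\|\nabla f\|_6\le B\jt^{-1}$ and the $H^{N_1}$ bound gives $\|\nabla f\|_{W^{15d,6}}\le CB\jt^{-59/60}$. Now split $f$ at the frequency $\jt^{-1/2}$. Below it use Bernstein's inequality and $\|f\|_2\le B$, and above it use the bounds for $\nabla f$. We get
\begin{equation}\label{interp}
\begin{gathered}
\|\nabla f\|_{W^{k,6}\cap W^{k,\infty}}\le CB\jt^{-59/60},\\
\|f\|_{W^{k,3}}\le CB\jt^{-1/5},\qquad \|f\|_{W^{k,\infty}}\le CB\jt^{-3/4}.
\end{gathered}
\end{equation}
In each nonlinear term we put a differentiated factor in $L^6$ and another factor in $L^3$. Hence
\begin{equation}\label{Rbound}
\|\Gamma^\alpha R\|_{H^{N_2}}\le C\e^2\cN+C_BB^2\jt^{-7/6},\qquad|\alpha|\le1 .
\end{equation}

\medskip\noindent{\it Step 2: Decay.}
Let $f=\d^\beta\Gamma^\alpha z$ with $|\alpha|\le1$ and $|\beta|\le N_2$. It solves (\ref{wave}) with $R$ replaced by $R_f=\d^\beta(\Gamma+c_\Gamma)^\alpha R$, where $c_S=2$ and $c_\Omega=0$. Let $\sigma=\sigma_1+i\sigma_2$, with $\sigma_1=\e\nu_*/2$ and $\sigma_2=(1-\sigma_1^2)^{1/2}$, and put $\tilde f=\re f+\sigma\im f$. Since $\sigma^2=\e\nu_*\sigma-1$, we have $\d_\tau\tilde f=\sigma\Delta\tilde f+\tilde R_f$. Therefore
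\begin{equation}\label{ell}
x\cdot\nabla\tilde f+2\sigma\tau\Delta\tilde f=S\tilde f-2\tau\tilde R_f .
\end{equation}
Pair this with $\Delta\tilde f$. As $(x\cdot\nabla\tilde f|\Delta\tilde f)=s\|\nabla\tilde f\|_2^2\ge0$, the norm of $2\sigma_1\tau\Delta\tilde f$ in $L^2$ is at most that of the right side. Consequently $J\cdot\nabla\tilde f$ obeys twice this bound, where
$$J=x+2i\sigma_2\tau\nabla=e^{i\sigma_2\tau\Delta}xe^{-i\sigma_2\tau\Delta}=2i\sigma_2\tau\,e^{i|x|^2/4\sigma_2\tau}\nabla e^{-i|x|^2/4\sigma_2\tau}.$$
Conjugating the identity $|x|^2|\nabla g|^2=|x\cdot\nabla g|^2+\sum_{j<k}|\Omega_{jk}g|^2$ gives
$$\sum_{j,k}\|J_j\d_k\tilde f\|_2^2=\|J\cdot\nabla\tilde f\|_2^2+\sum_{j<k}\|\Omega_{jk}\tilde f\|_2^2 .$$
By Sobolev's inequality, (\ref{Rbound}) and $\e^2\tau\le1$,
\begin{equation}\label{KS}
\tau\|\nabla f\|_{2^*}+\e\tau\|\Delta f\|_2+\sum_{j,k}\|J_j\d_k\tilde f\|_2\le C\cN+C_BB^2\jt^{-1/6}.
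\end{equation}
Since $W^{d,2^*}\subset L^6$, it follows that
\begin{equation}\label{Dbound}
\cD\le C\cN+C_BB^2\jt^{-1/6}.
\end{equation}

Next let $|\beta|\le5d$, and let $x'$ be any three of the coordinates. Apply (\ref{sideris}) in $x'$ to $e^{-i|x'|^2/4\sigma_2\tau}\nabla\d^\beta\tilde z$, and Sobolev's inequality in the other coordinates. With (\ref{KS}) this gives $\||x|\nabla\d^\beta z\|_\infty\le C_BB\tau^{-1/2}$. By (\ref{interp}), $Sz$ and $\tau R$ are at most $C_BB\tau^{-1/2}$ in $W^{5d,\infty}$. So (\ref{ell}) yields $\|\Delta z\|_{W^{5d,\infty}}\le C_BB\jt^{-3/2}$.

The fourth bound in (\ref{rates}) follows from $\|\nabla g\|_\infty^2\lesssim\|g\|_\infty\|\Delta g\|_\infty$. The fifth follows by interpolation between $L^6$ and $L^\infty$. Thus (\ref{rates}) holds with the constant $C_BB$. Interpolation with $H^{N_0}$ also gives
\begin{equation}\label{high}
\|\nabla z\|_{W^{N_1+1,\infty}}\le C_BB\jt^{-11/10}.
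\end{equation}

\medskip\noindent{\it Step 3: Energy estimates.}
For $n\ge0$ set
$$\mathsf L_nf=\d_\tau f-i\bar b\Delta f-i(\nabla z+n\nabla\bar b)\cdot\nabla f,\qquad\gamma_n=\bar\rho\,\bar b^{\,n-1}.$$
We have $\gamma_n\big(\bar b\Delta f+(\nabla\bar\ell+n\nabla\bar b)\cdot\nabla f\big)=\dv(\gamma_n\bar b\nabla f)$ and $\d_\tau\gamma_n+\dv(\gamma_n\bar U)=O(|\Delta\bar\phi|)$. Hence
\begin{equation}\label{gauge}
(\mathsf L_nf|\gamma_nf)=\frac12\frac d{d\tau}\int\gamma_n|f|^2+O(\|\Delta z\|_\infty\|f\|_2^2).
\end{equation}
The viscous term satisfies $(i\e\nu_*\Delta\im f|\gamma_nf)\le C\e\|\nabla z\|_\infty^2\|f\|_2^2$. For even $N$ we use the norm $(\int\gamma_0|f|^2+\gamma_N|\Delta^{N/2}f|^2)^{1/2}$, which is equivalent to that of $H^N$. It remains to bound $\mathsf L_0f$ and $\mathsf L_N\Delta^{N/2}f$ for $f=\Gamma^\alpha z$, leaving out the viscous term. The pressure contributes at most $C\e^2\cN$ throughout.

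For $f=z$, the other terms are $-\frac i2\nabla z\cdot\nabla z$ in $\mathsf L_0z$, and products $c(\bar\ell)\d^{\beta_1}z\cdots\d^{\beta_p}z$ in $\mathsf L_N\Delta^{N/2}z$, with $1\le|\beta_i|\le N$ and $\sum|\beta_i|=N+2$. By the Gagliardo-Nirenberg inequality their $L^2$ norms are at most
\begin{equation}\label{tame}
C(\|z\|_{W^{2,\infty}})\|\nabla z\|_{W^{1,\infty}}\|z\|_{H^N}.
\end{equation}

Apart from the pressure, (\ref{wave}) is invariant under rotations and parabolic dilations. So for $f=\Gamma z$ the other term in $\mathsf L_0f$ is $ib'(\bar\ell)\re f\,\Delta z$. For $f=\Gamma'\Gamma z$ there is in addition
$$ib'(\bar\ell)\big(\re\Gamma z\,\Delta\Gamma'z+\re\Gamma'z\,\Delta\Gamma z\big)+ib''(\bar\ell)\re\Gamma z\re\Gamma'z\,\Delta z+i\nabla\Gamma z\cdot\nabla\Gamma'z,$$
whose $H^{N_2}$ norm is at most $C_BB^2\jt^{-7/6}$ by (\ref{interp}). The difference $\Delta^{N/2}\mathsf L_0f-\mathsf L_N\Delta^{N/2}f$ contains at most $N$ derivatives of $f$. For $N\le N_1$, this difference and $\Delta^{N/2}(b'\re f\Delta z)$ are bounded by $C_B\|\nabla z\|_{W^{N+1,\infty}}\|f\|_{H^N}$. By (\ref{high}) and Gronwall's lemma, if our assumptions hold on $[T,\tau]$, then
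\begin{equation}\label{Nbound}
\cN(\tau)\le C\cN(T)+C_BB^2\langle T\rangle^{-1/10}.
\end{equation}

\medskip\noindent{\it Step 4: Conclusion.}
For $\e>0$ the equation is parabolic and has a local solution. While $\bar\ell\in I_0$ and $z$ is bounded in $W^{2,\infty}$, (\ref{tame}) bounds every $H^N$ norm on finite time intervals, uniformly in $\e$. Multiplying the differentiated equation by $x^\beta$ and arguing by induction on $|\beta|$, we bound $x^\beta z$ in the same way.

The difference $\delta=z-Z$ satisfies
$$\mathsf L_0\delta=i(\bar b-b(L))\Delta Z-\tfrac i2\nabla\delta\cdot\nabla\delta+O_{L^2}(\e),$$
and $\|\nabla\delta\|_4^2\lesssim\|\delta\|_2\|\nabla^2\delta\|_\infty$. By (\ref{gauge}), interpolation and continuity, for each $T$ and small $\e$ the solution exists on $[0,T]$. It converges there to $Z$ in $\mathcal S$, together with its time derivatives.

Let $I_0$ contain the closure of the range of $L$ in its interior, and let $B_0$ bound $\cN+\cD$ for $Z$. Take $B$ to be a large multiple of $B_0+1$, then $T$ large, then $\e$ small. On $[T,\e^{-2}]$, (\ref{Nbound}) and (\ref{Dbound}) improve the assumption to $\cN+\cD\le B/2$, and $\|\bar\ell\|_\infty\le CBT^{-3/4}$. This closes the bootstrap. The bounds for $Z$ follow from Steps 1 and 2.
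\end{proof}

By (\ref{rates}), $\chi_\tau^{\pm1}-\mathrm{id}$ converge in $W^{4d,\infty}$, and $\|F_0\|_{H^d}\lesssim\jt^{-9/8}$. Therefore (\ref{v0}) makes sense, and
$$W(\tau)=\cP(\chi_\tau^{-1})^*\Big(u_0+\int_0^\tau\chi_{\tau'}^*F_0\,d\tau'\Big)\longrightarrow v_0\quad\hbox{in }B^s .$$
Pull-backs preserve gradients, so $W$ is the solution of
\begin{equation}\label{layer}
\d_\tau W+\cP(\nabla\Phi\cdot\nabla W+W\cdot\nabla\nabla\Phi)=\cP F_0,\qquad W(0)=\cP u_0 .
\end{equation}

\section{The global well-posedness and incompressible limit}
We write
$$\ell=\bar\ell+\e r,\quad U=\bar U+\e V,\quad G=\nabla r,\quad Y=G+iV,\quad w=\cP V=\cP u .$$
Until Section \ref{end}, $(a_0,u_0)$ is replaced by its truncation $(S_\iota a_0,S_\iota u_0)$ to frequencies below $2^\iota$. The solution is then smooth by Lemma \ref{local}. No constant depends on $\iota$. For a function $c$ put
$$c^\sharp=\e^{-1}(c(\ell)-c(\bar\ell))=r\int_0^1c'(\bar\ell+\theta\e r)\,d\theta .$$
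Subtracting (\ref{wave}) from (\ref{fast}), with $b,\tilde\nu,\tilde\mu$ evaluated at $\ell$, we get
\begin{equation}\label{req}
\d_\tau r+\bar U\cdot G+V\cdot\nabla\bar\ell+b\dv V=-b^\sharp\Delta\bar\phi-\e V\cdot G
\end{equation}
and
\begin{multline}\label{Yeq}
\d_\tau Y+\bar U\cdot\nabla Y+Y\cdot\nabla\bar U-i\nabla(b\dv Y+\nabla\bar\ell\cdot Y)\\
-i\e\nabla(\tilde\nu\dv V)-i\e\dv(\tilde\mu\curl V)=\cR,
\end{multline}
where
\begin{align*}
\cR={}&iF+i\nabla\big(b^\sharp\Delta z+\e\tilde\nu^\sharp\Delta\bar\phi-\e^2h^\sharp\big)+i\e\nabla c^\sharp*\nabla\bar U+i\e\nabla c(\ell)*\nabla V\\
&-\e\nabla(V\cdot G)+i\e\big(\tfrac12\nabla|G|^2-V\cdot\nabla V\big),\\
F={}&\cV(\bar\ell,\bar U)-\nu_*\nabla\Delta\bar\phi-\e\nabla(h(\bar\ell)-\bar\ell).
\end{align*}
Put $k(\tau)=\jt^{-9/8}$ and $\frac1p=\frac12+\frac1{4d}$. The term $F$ is at least quadratic in $z$, so (\ref{rates}) gives
\begin{equation}\label{F}
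\|F\|_{H^d}\lesssim k,\qquad\|F\|_p\lesssim\jt^{-21/20}.
\end{equation}

\subsection{A priori estimates}
Choose numbers $1\le\omega_j\le\omega_{j+1}\le2^{1/4}\omega_j$, tending to infinity, such that the norm
$$\|f\|_\omega=\sum_{j\ge-1}2^{js}\omega_j\|\Delta_jf\|_2$$
is finite for the untruncated $(\nabla a_0,u_0)$. Define
\begin{gather*}
\cX(\tau)=\sum_{j\ge-1}2^{js}\omega_j\Big(\|\Delta_jY\|_{L^\infty(0,\tau;L^2)}+\e^{1/2}\|\nabla\Delta_jY\|_{L^2(0,\tau;L^2)}\Big),\\
\Theta(\tau)=\e\int_0^\tau\|Y\|_\infty^2 .
\end{gather*}
Since $d\ge3$, we have $\|r\|_\infty+\|Y\|_d\lesssim\cX$ and $\|Y\|_\infty\lesssim\|\nabla Y\|_{B^s}$.

\begin{prop}\label{apriori}
For every $A>0$ there is $K$ such that the following holds for small $\e$. If the solution exists on $[0,\tau]\subset[0,\e^{-2}]$ and $\Theta(\tau)\le A$, then $\cX(\tau)\le K$ and $\|r(\tau)\|_2\le K\jt^{1/2}$.
\end{prop}

\begin{proof}
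By continuity it suffices to argue under the assumption $\e^{1/4}\cX^2\le1$. Then $\ell$ stays in a fixed compact subset of $I$. By (\ref{mult}), the functions $c(\bar\ell+\theta\e r)$ are uniformly bounded multipliers for $\|\cdot\|_\omega$. Set
$$\varpi=\|Y\|_\infty+(1+\cX)k,\qquad\mathfrak g=k+\e^2+\e\varpi^2,\qquad\hbox{so that}\quad\int_0^\tau\mathfrak g\lesssim1+A .$$
From $\nabla c^\sharp=c'(\ell)G+(c')^\sharp\nabla\bar\ell$ and its derivative we obtain
\begin{equation}\label{sharp}
\begin{gathered}
\|c^\sharp\|_\infty+\|\nabla c^\sharp\|_\omega\lesssim\cX,\qquad\|\nabla c^\sharp\|_\infty\lesssim\varpi,\\
\|\nabla^2c^\sharp\|_\omega\lesssim\|\nabla Y\|_\omega+k(\cX+\|r\|_2).
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 1: A linear estimate.}
On the left of (\ref{Yeq}), replace multiplication by each $c\in\{b,\tilde\nu,\tilde\mu\}$ with the operator $c(\bar\ell)+\e\dot T_{c^\sharp}$, where $\dot T$ is the homogeneous paraproduct. Freezing these operators defines a linear system. The function $Y$ solves it with a source $\cR'$, equal to $\cR$ plus bounded multiples of terms $\e\d((c^\sharp-\dot T_{c^\sharp})\d Y)$. The real part of $\cR'$ is a gradient.

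Let $y=y_1+iy_2$ solve this system without source on $[\tau_0,\tau]$, with $y_1$ a gradient. We claim that, for $n=0$ and $n=2d+1$,
\begin{equation}\label{linear}
\|y\|_{L^\infty(\tau_0,\tau;H^n)}+\e^{1/2}\|\nabla y\|_{L^2(\tau_0,\tau;H^n)}\le C_A\|y(\tau_0)\|_{H^n}.
\end{equation}
Call an \emph{error} any term whose $L^2$ norm is $\lesssim\mathfrak g\|y\|_{H^n}+\e\varpi\|\nabla y\|_{H^n}$. Put
$$f_0=\bar b\dv y+\nabla\bar\ell\cdot y=\bar b\bar\rho^{-1}\dv(\bar\rho y).$$

Let $n=0$. By (\ref{para}) we may return to the coefficients $c(\ell)$, up to errors. Test the equation with $\bar\rho y$. The term $i\nabla f_0$ gives zero, and $i\e\nabla(b^\sharp\dv y)$ gives $O(\e\varpi\|\nabla y\|_2\|y\|_2)$. Up to a term of that size, the viscosity gives
$$\e\int\bar\rho\big(\tilde\nu|\dv y_2|^2+\tfrac12\tilde\mu|\curl y_2|^2\big)\gtrsim\e\|\nabla y_2\|_2^2 .$$
Moreover,
$$\e\frac d{d\tau}(y_1|y_2)=\e\int\big(b|\dv y_2|^2-b|\dv y_1|^2-\e\tilde\nu\dv y_1\dv y_2\big)+O\big(\mathfrak g\|y\|_2^2+\e\varpi\|y\|_2\|\nabla y\|_2\big),$$
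and $\|\dv y_1\|_2=\|\nabla y_1\|_2$. For a small fixed $\vartheta>0$, the energy $E=\int\bar\rho|y|^2+\vartheta\e(y_1|y_2)$ therefore satisfies
\begin{equation}\label{garding}
E\simeq\|y\|_{H^n}^2,\qquad\frac{dE}{d\tau}+C^{-1}\e\|\nabla y\|_{H^n}^2\le C\mathfrak gE .
\end{equation}

Let $n=2d+1$, $f=\Delta^df_0$ and $\zeta=\Delta^d\curl y_2$. Apply $\Delta^d(\bar b\dv+\nabla\bar\ell\,\cdot)$ and $\Delta^d\curl$ to the system. The commutators with $\d_\tau+\bar U\cdot\nabla$ have order $n$ and coefficients $O(k)$. The dispersive term gives
$$\Delta^d(\bar b\Delta f_0+\nabla\bar\ell\cdot\nabla f_0)=\bar b\Delta f+(\nabla\bar\ell+2d\nabla\bar b)\cdot\nabla f+\hbox{error}.$$
In the terms carrying a factor $\e$, any derivative falling on a coefficient produces an error, and the leading paraproduct can be replaced by a product. Both facts follow from (\ref{para}). Finally $\dv\dv$ vanishes on antisymmetric matrices, and $\curl$ vanishes on gradients. Hence
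\begin{gather*}
\mathsf L_{2d}f-i\e b^\sharp\Delta f-i\e\tilde\nu\Delta\im f=\hbox{error},\\
(\d_\tau+\bar U\cdot\nabla)\zeta-\e\tilde\mu\Delta\zeta=\hbox{error}.
\end{gather*}
Use (\ref{gauge}), noting that $(i\e b^\sharp\Delta f|\gamma_{2d}f)=O(\e\varpi\|\nabla f\|_2\|f\|_2)$. As above, the cross term $\e(\re f|\im f)$ supplies the dissipation of $\re f$. Since
\begin{gather*}
\|y\|_{H^n}\simeq\|y\|_2+\|f\|_2+\|\zeta\|_2,\\
\|\nabla y\|_{H^n}\lesssim\|\nabla y\|_2+\|\nabla f\|_2+\|\nabla\zeta\|_2+k\|y\|_2,
\end{gather*}
adding $\int(\gamma_{2d}|f|^2+|\zeta|^2)+\vartheta\e(\re f|\im f)$ to $E$ gives (\ref{garding}) for this $n$.

For fixed $\e$, (\ref{garding}) is a G\aa rding inequality, so the linear system is well posed. Gronwall's lemma gives (\ref{linear}). A datum $\Delta_ly_0$ thus contributes at most $C_A\min(1,2^{(2d+1)(l-j)})\|\Delta_ly_0\|_2$ to the $j$-th block. Since $0<s<2d$, summation and Duhamel's formula give
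\begin{equation}\label{duhamel}
\cX(\tau)\le C_A\Big(\|Y(0)\|_\omega+\int_0^\tau\|\cR'\|_\omega\Big).
\end{equation}

\medskip\noindent{\it Step 2: Low frequencies of the density.}
Write (\ref{req}) and the imaginary part of (\ref{Yeq}) as
$$\d_\tau r+\dv V=f,\qquad\d_\tau V-\nabla\Delta r=g_1+g_2,$$
with $g_2=F+V\dv\bar U-V\cdot\nabla\bar U+\e\nabla c^\sharp*\nabla\bar U$. By (\ref{rates}) and (\ref{F}),
$$\|g_2\|_p\lesssim\jt^{-21/20}(1+\cX).$$
Every term of $g_1$ is a derivative, except $\e V\cdot\nabla V$ and $\e\nabla c(\ell)*\nabla V$. We estimate these two in $L^{2d/(d+2)}\subset\dot H^{-1}$. We also use
$$\|\Delta_{-1}((\bar b-1)\d Y)\|_2\lesssim\|z\|_{W^{1,\infty}}\|Y\|_2,\qquad\|Y\|_4^2\lesssim\|Y\|_d\|\nabla Y\|_2 .$$
This gives
$$\|\Delta_{-1}f\|_2+\|\Delta_{-1}g_1\|_{\dot H^{-1}}\lesssim\jt^{-3/4}\cX+(\jt^{-3/2}+\e^2)\|r\|_2+\e(1+\cX)\|\nabla Y\|_2 .$$
The time integral of the last term is $\lesssim(\e\tau)^{1/2}(1+\cX)^2\lesssim\tau^{3/8}$, because $\tau\le\e^{-2}$.

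The free solution is $r=\cos(\tau\Delta)r(0)-\Delta^{-1}\sin(\tau\Delta)\dv V(0)$. We have
$$|\xi|^{-1}|\sin(\tau|\xi|^2)|\le\min(\tau|\xi|,|\xi|^{-1})\le\tau^{3/8}|\xi|^{-1/4},\qquad L^p\subset\dot H^{-1/4}.$$
Put $\mathfrak b(\tau)=\|\min(\tau|D|,|D|^{-1})u_0\|_2$, which is nondecreasing. The high frequencies of $r$ are bounded by $\cX$. So Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{rlow}
\|r(\tau)\|_2\lesssim\mathfrak b(\tau)+\jt^{3/8}(1+\cX(\tau)).
\end{equation}
Here $\mathfrak b(\tau)\le\tau^{1/2}\|u_0\|_2$. Since $\int_0^\infty\tau^{-3/2}\min(\tau\varrho,\varrho^{-1})\,d\tau=4$ for every $\varrho>0$, we also have
$$\int_0^\infty\jt^{-3/2}\mathfrak b\,d\tau\lesssim\|u_0\|_{\dot B^0}.$$

\medskip\noindent{\it Step 3: Nonlinear estimates.}
By (\ref{rates}) and (\ref{sharp}),
$$\|\nabla(c^\sharp\Delta z)\|_\omega\lesssim\jt^{-3/2}(\|r\|_2+\cX).$$
The terms $F$, $\e^2\nabla h^\sharp$ and $\e\nabla c^\sharp*\nabla\bar U$ are $\lesssim(k+\e^2)(1+\cX)$. In $\e\nabla c(\ell)*\nabla V$ write $c(\ell)=c(\bar\ell)+\e c^\sharp$. By (\ref{prod}), this term, the quadratic terms and the paraproduct remainders are
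$$\lesssim\e\varpi\|\nabla Y\|_\omega+\e\|Y\|_\infty\|\nabla^2c^\sharp\|_\omega .$$
Insert (\ref{sharp}) and (\ref{rlow}), and use $\e\|Y\|_\infty\jt^{-5/8}\le\mathfrak g$. We arrive at
$$\|\cR'\|_\omega\lesssim\jt^{-3/2}\mathfrak b+\mathfrak g(1+\cX)+\e\varpi\|\nabla Y\|_\omega .$$
Split $[0,\tau]$ at times $\tau_i$ into $O(1+(1+A)/\delta)$ intervals on which $\int\mathfrak g\le\delta\le1$. By (\ref{duhamel}) and the Cauchy-Schwarz inequality,
$$\cX(\tau_i)\le C_A\Big(1+\delta^{1/2}\sum_{l\le i}\cX(\tau_l)\Big).$$
Take $C_A\delta^{1/2}\le\frac12$. Induction on $i$ gives $\cX\le K$, and (\ref{rlow}) gives the bound for $r$.
\end{proof}

\subsection{The incompressible limit}
By (\ref{vclass}), Duhamel's formula and the energy identity, $v\in\tilde L^\infty(\R_+;B^s)$, $\nabla v\in L^2(\R_+;B^s)$ and $\|v(t)\|_{\dot B^s}\to0$ as $t\to\infty$.

\begin{prop}\label{limit}
Let $\e\to0$ and $\iota\to\infty$ along a sequence, and assume that $\Theta(\tau_\e)\le A$ for some $\tau_\e\le\e^{-2}$. Then, in the time $t\in[0,\e\tau_\e]$ and for every $t_0>0$,
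$$\|\cQ Y\|_{L^2_tL^\infty}+\|\nabla(w-v)\|_{L^2_tB^s}+\sup_{t\ge t_0}\|w-v\|_{B^s}\to0 .$$
\end{prop}

\begin{proof}
Constants may now depend on $K$. The frequencies of $Y$ above $2^j$ contribute $O(\omega_j^{-1})$ to these norms, and those of $v$ contribute $o(1)$ as $j\to\infty$. So it suffices to treat bounded frequencies.

\medskip\noindent{\it Step 1: The compressible part.}
The frequencies below $R^{-1}$ contribute $O(R^{-1/2})$ to $\|\cQ Y\|_{L^2_tL^\infty}$, by Bernstein's inequality and the bound for $\nabla Y$ in $L^2_tL^2$. Let $y$ be a smooth localization of $\cQ Y$ to $R^{-1}\le|\xi|\le R$. By (\ref{Yeq}) and Proposition \ref{apriori},
$$\d_\tau y-i\Delta y=f,\qquad\|f\|_2\le C_R\big(\jt^{-3/4}+\e^2+\e\|\nabla Y\|_2\big).$$
On $I_l=[l/\e,(l+1)/\e]\cap[0,\tau_\e]$, (\ref{strich}) gives
$$\|y\|_{L^2_\tau(I_l;L^{2^*})}\lesssim\inf_{I_l}\|y\|_2+\int_{I_l}\|f\|_2\,d\tau .$$
Square and sum over $l$. The infima contribute at most $C(K^2+R^2\|\nabla Y\|^2_{L^2_tL^2})$. The integrals contribute at most $C_R\e^{-1/2}$. Since $dt=\e\,d\tau$, we get $\|y\|^2_{L^2_tL^\infty}\le C_R\e^{1/2}$.

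\medskip\noindent{\it Step 2: The layer.}
Let $q=\cQ V$. The fields $\bar U\cdot\nabla q+q\cdot\nabla\bar U$ and $q\cdot\nabla q$ are gradients, and $w\cdot\nabla q=\nabla(w\cdot q)+q*\nabla w$. Therefore
\begin{multline}\label{weq}
\d_\tau w+\cP(\bar U\cdot\nabla w+w\cdot\nabla\bar U)-\cP F\\
=\e\mu_*\Delta w+\e\cP\big(-w\cdot\nabla w+\dv((\tilde\mu-\mu_*)\curl w)+e\big),
\end{multline}
with $e=\nabla c(\ell)*\nabla V+\nabla c^\sharp*\nabla\bar U+q*\nabla w$. By (\ref{rates}) and Step 1,
$$\|e\|_{L^1_tL^2}\lesssim\|\nabla\ell\|_{L^2_tL^\infty}+\e+\|q\|_{L^2_tL^\infty}\to0 .$$
Fix $T$. For $\tau\le T$ the right side of (\ref{weq}) tends to $0$ in $L^1_\tau H^{-1}$, while $\bar U\to\nabla\Phi$ and $F\to F_0$ in every Sobolev space. Equation (\ref{layer}) is well posed in $H^{-1}$ by the formula for $W$. Hence $w\to W$ in $H^{-1}$, uniformly for $\tau\le\min(T,\tau_\e)$.

\medskip\noindent{\it Step 3: After the layer.}
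For $t\ge\e T$ we estimate $\delta=w-v$ in $H^{-1}$. The transport and source terms on the left of (\ref{weq}) are $O(T^{-1/8})$ in $L^1_\tau H^{-1}$, and
$$\|(\tilde\mu-\mu_*)\curl w\|_{L^2_tL^2}\lesssim T^{-3/4}+\e .$$
A function $f$ with $\|f\|_\infty+\|\nabla f\|_d<\infty$ multiplies $H^1$, hence $H^{-1}$. So
$$\|w\otimes\delta+\delta\otimes v\|_{H^{-1}}\lesssim\big(\|\nabla w\|_{B^s}+\|\nabla v\|_{B^s}\big)\|\delta\|_{H^{-1}}.$$
The energy inequality for the heat equation and Gronwall's lemma give, on $t\ge\e T$,
$$\limsup_{\e\to0}\big(\|\delta\|_{L^\infty_tH^{-1}}+\|\nabla\delta\|_{L^2_tH^{-1}}\big)\lesssim\|W(T)-v_0\|_2+T^{-1/8}.$$
At bounded frequencies, the interval $[0,\e T]$ contributes $O((\e T)^{1/2})$ to the $L^2_t$ norm. Let $T\to\infty$ to conclude.
\end{proof}

\subsection{Large times}
We return to the time $t$. Put $q=\cQ u$ and $y=(\ell,\nabla a,q)$. On an interval starting at $t_*$, define
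$$E(f)=\|f\|_{\tilde L^\infty\dot B^s}+\|f\|_{L^1\dot B^{s+2}},\qquad D=\|y\|_{L^2\dot B^s_{2^*,1}}\gtrsim\|y\|_{L^2L^\infty}.$$

\begin{prop}\label{late}
Let $M=C_0\e^{-1/4}$ with $C_0$ fixed, and let $\e$ be small. Assume that a smooth solution satisfies $\|y(t_*)\|_{\dot B^s}\le M$, and that $\|w(t_*)\|_{\dot B^s}$ is smaller than a fixed constant. Then it is global, and on $[t_*,\infty)$
$$E(y)\lesssim M,\qquad D\lesssim\e^{1/8},\qquad E(w)\lesssim\|w(t_*)\|_{\dot B^s}+\e^{1/2}.$$
\end{prop}

\begin{proof}
With $\cV'=\cV(\ell,u)-\cV(0,u)$, the equations are
\begin{align*}
&\d_t\ell+\dv q=-u\cdot\nabla\ell-(b-1)\dv q,\\
&\d_t\nabla a+\e^{-1}\nabla(b\dv q)=-\nabla(u\cdot\nabla a),\\
&\d_tq+\nabla\ell-\e^{-1}\nabla(b\Delta a)-\nu_*\Delta q=\tfrac12\nabla|\nabla a|^2-(h'-1)\nabla\ell+\cQ(\cV'-u\cdot\nabla u),\\
&\d_tw-\mu_*\Delta w=\cP(\cV'-w\cdot\nabla w+q*\nabla w).
\end{align*}
Assume, as a bootstrap hypothesis, that $E(y)\le C_1M$ and that $E(w)$ is small. Then $\|\ell\|_{\tilde L^\infty\dot B^{s+1}}\lesssim\e E(y)$ is small, and
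$$\|\cV'\|_{L^1\dot B^s}\lesssim\e E(y)(E(y)+E(w)).$$

Write $y_j=\ddj y$ and commute $\ddj$ with $b$. As observed in \cite{So}, the terms containing $b$ on the left then cancel in $\frac d{dt}\|y_j\|_2^2$. The derivative of the cross term $\e(\nabla a_j|q_j)$ has the principal part
$$\int b|\dv q_j|^2-\int b|\Delta a_j|^2-\|\nabla\ell_j\|_2^2+\e\nu_*(\nabla a_j|\Delta q_j).$$
So all components of $y_j$ are damped at the rate $4^j$. After one integration by parts the commutators are controlled by
$$\e^{-1}\sum_j2^{j(s+1)}\|[\ddj,b]\nabla y\|_2\lesssim\|y\|_\infty\|y\|_{\dot B^{s+1}},$$
which is (\ref{comm}) with $\e^{-1}\nabla b=b'\nabla a$. The terms quadratic in $y$ obey the same bound in $\dot B^s$. Terms linear in $w$ and in $y$ are $\lesssim E(w)E(y)$ in $L^1\dot B^s$. Thus
\begin{equation}\label{Ey}
E(y)\lesssim M+\big(D+E(w)+\e E(y)\big)E(y)+E(w)^2 .
\end{equation}
Bony's decomposition and $\dot B^s\subset L^d$ give $\|q*\nabla w\|_{\dot B^s}\lesssim\|q\|_{\dot B^s_{2^*,1}}\|\nabla w\|_{\dot B^s}$. Hence
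\begin{equation}\label{Ew}
E(w)\lesssim\|w(t_*)\|_{\dot B^s}+(E(w)+D)E(w)+\e E(y)(E(y)+E(w)).
\end{equation}

To bound $D$, write $q=\nabla\phi$ and $\psi=(\e^2-\Delta)^{1/2}a+i|D|\phi$. The dyadic blocks of $\psi$ and $y$ have comparable Lebesgue norms, and
$$\d_t\psi+i\e^{-1}H_\e\psi=f,\qquad H_\e=\sqrt{-\Delta(\e^2-\Delta)}.$$
Here $f$ collects the viscous and nonlinear terms. The products $\dot B^s\times\dot B^s\to\dot B^{s-1}$ and $\dot B^{s+1}\times\dot B^s\to\dot B^s$ are continuous, and $\|\e^{-1}(b-1)\|_{\tilde L^\infty\dot B^{s+1}}\lesssim E(y)$. So $\|f\|_{\tilde L^2\dot B^{s-1}}\lesssim C_1^2M^2$. Following the idea of \cite{BC}, apply (\ref{strich}) to $\psi_j$ on intervals of length $M^{-1}4^{-j}$, and sum the squares:
$$\|\psi_j\|_{L^2L^{2^*}}\lesssim\e^{1/2}\big(\|\psi_j\|_{L^\infty L^2}+M^{1/2}2^j\|\psi_j\|_{L^2L^2}+M^{-1/2}2^{-j}\|f_j\|_{L^2L^2}\big).$$
Therefore $D\lesssim C_1^2\e^{1/2}M^{3/2}=O(\e^{1/8})$. For $C_1$ large and then $\e$ small, (\ref{Ey}) and (\ref{Ew}) close the bootstrap. The solution is global by Lemma \ref{local}.
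\end{proof}

\subsection{Bootstrap and continuation argument}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\|v\|^2_{L^2(\R_+;L^\infty)}+1$. Let $\tau_\e\le\e^{-2}$ be maximal such that the smooth solution exists before $\tau_\e$ with $\Theta\le A$. By Proposition \ref{apriori} and Lemma \ref{local}, the solution continues beyond $\tau_\e$. By Proposition \ref{limit}, $\limsup\Theta(\tau_\e)\le A-1$ along every sequence $\e\to0$, $\iota\to\infty$. Hence $\tau_\e=\e^{-2}$ for all small $\e$ and large $\iota$.

Choose $t_*\in[\frac1{2\e},\frac1\e]$ with $\|\nabla Y(t_*)\|_{B^s}\le2K\e^{1/2}$. Interpolation with $\|Y\|_2\lesssim K$ gives $\|Y(t_*)\|_{\dot B^s}\to0$. At that time $\|z\|_2\lesssim1$ and $\|\Delta z\|_{H^{5d}}\lesssim\e$, so $\|z\|_{\dot B^{s+1}}\lesssim\e^{3/4}$. Also $\|\ell\|_{\dot B^s}\lesssim1+K$. Thus Proposition \ref{late} applies, and the solution is global.

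For $t\le t_*$ the limits in the theorem follow from Propositions \ref{decay}, \ref{apriori} and \ref{limit}, together with $\e^{-1}\|\nabla z\|_\infty\lesssim\e^{1/8}t^{-9/8}$. For $t\ge t_*$ they follow from Proposition \ref{late} and the decay of $v$ and $L$.

Finally fix $\e$ and let $\iota\to\infty$. By Lemma \ref{local} the smooth solutions converge in $H^{-1/2}$ on bounded time intervals. All the above bounds pass to the limit. They are of Chemin-Lerner type with $\ell^1$ summation, so the limit is continuous in time in the critical norm. It is a strong solution, and it is unique by Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples} and Corollary \ref{cor}]
Let $\eta=\|(1+|x|^2)Z_0\|_{H^{N_0}}$ be small. Then $\cN(0)\lesssim\eta$. Estimates (\ref{Dbound}) and (\ref{Nbound}) with $T=0$ close the bootstrap on $[0,\e^{-2}]$ with $B=C\eta$. Letting $\e\to0$, by compactness, proves (i). The constants in (\ref{rates}) are then $O(\eta)$, so $v_0\to\cP u_0$ in $B^s$ as $\eta\to0$. The set of data for which (\ref{vclass}) holds is open in $\dot B^s$, by the usual Gronwall estimate for the difference of two solutions (see \cite{GIP}). This proves the corollary.

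In case (ii) we have $b=1$, and $Z=2\log\Psi$ solves (\ref{EK}) until $\Psi$ vanishes. The functions $\Gamma^\alpha(\Psi-1)$ are free Schr\"odinger waves with Schwartz data. If $\Psi$ has no zero, $|\Psi|$ is bounded below, and the chain rule bounds $\cN+\cD$.

Otherwise let $T$ be smaller than the first time at which $\Psi$ vanishes. Step 4 of Section 3 gives $z\to Z$ on $[0,T]$, so (\ref{rates}) holds there with constants depending on $T$. Proposition \ref{apriori} then applies on $[0,T]$ with $A=1$. Splitting frequencies gives $\Theta\lesssim\omega_j^{-2}+C_j\e T$ for every $j$, which closes the bootstrap. Thus the solution exists up to $\tau=T$, and $\rho-|\Psi|^2\to0$ uniformly. Let $T$ tend to the vanishing time.
\end{proof}

\section{The two-dimensional case}
We prove Theorem \ref{plane}. Put $M=1+\|\mathbf y_0\|_2$ and $M_1=\|\mathbf y_0\|_{\dot B^0}$. Let $\delta$ be a small constant. By (\ref{cubic}) we may assume $\e M\le\delta$. We first consider smooth solutions, under the bootstrap assumption $\|\ell\|_\infty\le\delta$.

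\subsection{A skew-adjoint formulation}
Define $\theta(\rho)$ near $\rho=1$ by $\theta(1)=0$, $\theta'(1)=1$ and $(\theta^2/2)''=P'/\rho$. Let
$$y=(\theta,g,n),\qquad g=\sqrt\rho\,\nabla a,\qquad n=\sqrt\rho\,u .$$
Introduce $\mathsf T=u\cdot\nabla+\frac12\dv u$ and $\mathsf K=\sqrt\rho\,\mathcal K\rho^{-1/2}$, where
$$(\mathcal Kf)_i=\e^{-1}\d_i(b\dv f)+\sum_j\d_ja\,\d_if_j .$$
Then (\ref{NSK}) reads
\begin{align*}
\d_t\theta&=-\theta'\dv(\sqrt\rho\,n),\\
\d_tg&=-\mathsf Tg-\mathsf Kn,\\
\d_tn&=-\mathsf Tn+\mathsf Kg-\sqrt\rho\,\nabla(\theta'\theta)+\rho^{-1/2}\mathcal A(\rho^{-1/2}n).
\end{align*}
Let $d\Upsilon/d\rho=b$, so that $\rho\nabla a=\e^{-1}\nabla\Upsilon$. Integration by parts gives, as in \cite{BCNV},
$$(\mathcal Kf|\rho f')=-\e^{-1}\int\Big(\Upsilon\sum_{i,j}\d_if_j\,\d_jf'_i+(\rho b-\Upsilon)\dv f\dv f'\Big).$$
Hence $\mathsf K$ is symmetric. Without its viscous term, the system is therefore $\d_ty=\mathsf Ay$ with a skew-adjoint operator $\mathsf A$ whose coefficients depend on the solution. The viscous term is dissipative for small $\delta$, so $\|y\|_2\lesssim M$.

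Write $\mathsf A=\mathsf A_0+\mathsf A_1$, where $\mathsf A_0$ is the operator at the rest state. The entries of $\mathsf A_1$ are sums of operators
\begin{equation}\label{A1}
\d(c_2\d\,\cdot)+c_1\d+c_0 .
\end{equation}
Here $c_2=\e^{-1}(c(\ell)-c(0))$, the functions $\nabla c_2$ and $c_1$ have the form $c(\ell)y$, and $c_0$ is a sum of terms $c(\ell)\nabla y$ and $\e c(\ell)y*y$. The viscous operator differs from its value at rest by $\e$ times operators of the form (\ref{A1}).

\subsection{Energy estimates with a slowly varying weight}
Let $0<\varsigma\le\frac18$. Let $\omega(\xi)>0$ be bounded and radial, with
\begin{equation}\label{slow}
|\log\omega(\xi)-\log\omega(\eta)|\le\varsigma\big|\log(|\xi|/|\eta|)\big| .
\end{equation}
We write $\omega$ also for the Fourier multiplier, and put $\mathfrak D=\|\omega\nabla y\|_2$.

\begin{lem}\label{weighted}
If $\delta$ and $\varsigma M$ are smaller than a fixed constant, then
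$$\|\omega\mathbf y(t)\|_2^2+\int_0^t\|\omega\nabla\mathbf y\|_2^2\lesssim\|\omega\mathbf y(0)\|_2^2 .$$
\end{lem}

\begin{proof}
Functions in $L^\infty\cap\dot H^1$ multiply $\dot H^{\pm1/2}(\R^2)$. Schur's test on dyadic blocks and Bony's decomposition therefore give, uniformly in $\omega$,
\begin{equation}\label{2dprod}
\|\omega(ff')\|_2\lesssim(\|f\|_\infty+\|\nabla f\|_2)\|\omega f'\|_2,\qquad\|\omega(y*y)\|_2\lesssim M\mathfrak D .
\end{equation}
Since $\|\nabla\ell\|_2\lesssim\e M\le\delta$, the norms in the lemma are equivalent for $\mathbf y$ and $y$.

For the coefficients in (\ref{A1}) put $\mathfrak c(\zeta)=|\zeta||\hat c_2|+|\hat c_1|+|\zeta|^{-1}|\hat c_0|$. Then
$$\int_{|\zeta|\le R}\mathfrak c\,d\zeta\lesssim RM,\qquad\big\||\zeta|\omega\mathfrak c\big\|_2\lesssim\mathfrak D .$$
The second bound follows from (\ref{2dprod}). For the first, note that $c_0$ is the derivative of a function with $L^2$ norm $O(M)$, plus a function with $L^1$ norm $O(\e M^2)=O(M)$. We deduce that
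$$\mathfrak T:=\iint_{|\eta|\le|\xi|}\omega(\xi)^2|\xi|\Big(\frac{|\xi|}{|\eta|}\Big)^{1/2}\mathfrak c(\xi-\eta)|\hat y(\xi)||\hat y(\eta)|\,d\xi d\eta\lesssim M\mathfrak D^2 .$$
Indeed, localize to $|\xi|\simeq R$ and use Young's inequality. Where $|\eta|\ge|\xi|/4$, put $\mathfrak c$ in $L^1$. Where $|\eta|<|\xi|/4$, use $\int_{|\eta|\le R}(R/|\eta|)^{1/2}|\hat y|\lesssim RM$. Then sum over dyadic $R$.

By skew-adjointness, $(\omega^2y|\mathsf Ay)=\frac12(y|[\omega^2,\mathsf A_1]y)$. For $|\eta|\le|\xi|$, the Fourier kernel of $\mathsf A_1$ is $\lesssim|\xi|^2|\xi-\eta|^{-1}\mathfrak c(\xi-\eta)$, and (\ref{slow}) gives
$$|\omega(\xi)^2-\omega(\eta)^2|\lesssim\varsigma\,\omega(\xi)^2\frac{|\xi-\eta|}{|\xi|}\Big(\frac{|\xi|}{|\eta|}\Big)^{1/2}.$$
The region $|\xi|\le|\eta|$ is symmetric. Hence
$$|(\omega^2y|\mathsf Ay)|\lesssim\varsigma\mathfrak T\lesssim\varsigma M\mathfrak D^2 .$$

Next consider $\e$ times an operator (\ref{A1}), applied to $y$ and tested against $\omega^2y$. Its second order part gives $O(\delta\mathfrak D^2)$ by (\ref{2dprod}). The rest gives $O(\e\mathfrak T)=O(\delta\mathfrak D^2)$. Consequently
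\begin{gather*}
\frac d{dt}\|\omega y\|_2^2+C^{-1}\|\omega\nabla n\|_2^2\lesssim(\varsigma M+\delta)\mathfrak D^2,\\
\e\frac d{dt}(\omega g|\omega n)=\|\omega\dv n\|_2^2-\|\omega\dv g\|_2^2-(\e\omega g|\omega\nabla\theta)+O(\delta\mathfrak D^2).
\end{gather*}
The field $g$ is a gradient, and $\e g=c(\ell)\nabla\theta$ with $c(0)=1$. So the two negative terms equal $-\|\omega\nabla(g,\theta)\|_2^2+O(\delta\mathfrak D^2)$. Adding a small multiple of the second relation to the first proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We may assume $\mathbf y_0\ne0$. Take $\varsigma$ to be a small multiple of $1/M$, and define
$$\omega(\xi)^{-2}=\sum_{l\in\mathbb Z}\|\dot\Delta_l\mathbf y_0\|_2\min\Big(\frac{|\xi|}{2^l},\frac{2^l}{|\xi|}\Big)^{2\varsigma}.$$
This weight satisfies (\ref{slow}), and
$$\|\omega\mathbf y_0\|_2^2\lesssim M_1,\qquad\sum_j\omega(2^j)^{-2}\lesssim M_1/\varsigma .$$
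Consider the smooth solution with datum $S_\iota\mathbf y_0$. Apply Lemma \ref{weighted} to $\min(\omega,R)$ and let $R\to\infty$. The Cauchy-Schwarz inequality gives
$$\|\mathbf y\|_{L^\infty\dot B^0}+\|\mathbf y\|_{L^2\dot B^1}\lesssim M^{1/2}M_1 .$$
In particular $\|\ell\|_\infty\lesssim\e\|\nabla a\|_{\dot B^0}\lesssim\e M^{1/2}M_1\le C_*^{-1/2}$, which closes the bootstrap if $C_*$ is large. Since $\dot B^1\subset L^\infty$, the solution is global by Lemma \ref{local}.

As $\iota\to\infty$ these solutions converge, by the same lemma. The convergence of $\sum_j\omega(2^j)^{-2}$ makes their frequency tails uniformly small. The limit is therefore a strong solution, and it is unique.
\end{proof}

\section{Appendix}
\subsection{Product and commutator estimates}
We use the dyadic blocks, the Chemin-Lerner spaces $\tilde L^p$, and the product and composition laws of \cite[Chapter 2]{BCD}. For $d\ge3$ and the norm $\|\cdot\|_\omega$ of Section 4, Bony's decomposition gives
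\begin{gather}
\|fg\|_\omega\lesssim\min\big(\|f\|_\infty+\|\nabla f\|_{B^s},\ \|f\|_{W^{d,\infty}}\big)\|g\|_\omega,\label{mult}\\
\|\nabla\beta*\nabla g\|_\omega+\|\nabla((\beta-\dot T_\beta)\nabla g)\|_\omega\lesssim\|\nabla\beta\|_\infty\|\nabla g\|_\omega+\|g\|_\infty\|\nabla^2\beta\|_\omega,\label{prod}\\
\sum_j2^{j(s+1)}\|[\ddj,\beta]\nabla g\|_2\lesssim\|\nabla\beta\|_\infty\|g\|_{\dot B^{s+1}}+\|g\|_\infty\|\nabla\beta\|_{\dot B^{s+1}}.\label{comm}
\end{gather}
The first term in (\ref{prod}) obeys the same bound when $\nabla\beta$ is replaced by any vector field. We also use, for $|\alpha|\ge1$,
\begin{equation}\label{para}
\begin{gathered}
\|\dot T_\beta g\|_2\lesssim\|\beta\|_\infty\|g\|_2,\qquad\|\dot T_{\d^\alpha\beta}g\|_2\lesssim\|\nabla\beta\|_\infty\|\nabla^{|\alpha|-1}g\|_2,\\
\|\nabla(\beta g-\dot T_\beta g)\|_2\lesssim\|\nabla\beta\|_\infty\|g\|_2 .
\end{gathered}
\end{equation}
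The last bound is the Coifman-Meyer theorem \cite{CM} applied to $(\nabla\beta,g)$. It also controls the lowest block in (\ref{prod}).

\subsection{Two dispersive tools}
On $\R^3$, the inequality of Sideris \cite[Lemma 3.3]{Si} states that
\begin{equation}\label{sideris}
|x||g(x)|\lesssim\Big(\sum_{|\alpha|\le1}\|\d_{|x|}\Omega^\alpha g\|_2\Big)^{1/2}\Big(\sum_{|\alpha|\le2}\|\Omega^\alpha g\|_2\Big)^{1/2}.
\end{equation}
Let $d\ge3$, and let $H$ be $-\Delta$ or $H_\e$. If $\d_\tau\psi+iH\psi=f$ on an interval $I'$, then
\begin{equation}\label{strich}
\|\ddj\psi\|_{L^2(I';L^{2^*})}\lesssim\inf_{I'}\|\ddj\psi\|_2+\|\ddj f\|_{L^1(I';L^2)}.
\end{equation}
For $-\Delta$ this is the endpoint estimate of \cite{KT}. For $H_{\sqrt2}$ it is contained in \cite[Theorem 2.1]{GNT}, and rescaling gives the same constant for all $\e$.

\subsection{Local theory for fixed $\kappa$}
\begin{lem}\label{local}
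Let $d\ge2$, fix $\e>0$, and put $\bY=\nabla\ell+iU$.

(i) Data in $H^\infty$, with $\ell$ in a compact subset of $I$, give a local smooth solution of (\ref{fast}). For each $n\ge0$ its $H^n$ norm on $[0,T]$ is bounded in terms of that of the data, $T$, the range of $\ell$ and $\|\bY\|_{L^2(0,T;L^\infty)}$. It can be continued while these stay under control.

(ii) For two strong solutions, the $H^{-1/2}$ norm of the difference of $(\ell,\bY)$ on $[0,T]$ is at most $C$ times its initial value. The constant depends only on $T$, the ranges of $\ell$ and the norms defining strong solutions.
\end{lem}

\begin{proof}
We have
$$\d_\tau\bY-i\nabla(b\dv\bY)-i\e\nabla(\tilde\nu\dv U)-i\e\dv(\tilde\mu\curl U)=c(\ell)\bY*\nabla\bY+c(\ell)\bY .$$
For any bounded positive coefficients with bounded inverses, the left side is coercive in $\dot H^1$ for the energy $\|\bY\|_2^2+\vartheta\e(\nabla\ell|U)$, as in (\ref{garding}). Local existence follows by the usual iteration for parabolic systems (compare \cite{HL,DD}). Let $E_n$ be the sum of these energies for the derivatives of order at most $n$. Moser's inequalities give
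$$\frac{dE_n}{d\tau}+C^{-1}\|\nabla\bY\|_{H^n}^2\lesssim(1+\|\bY\|_\infty^2)E_n .$$
The first equation of (\ref{fast}) then bounds $\|\ell\|_2$. This proves (i).

For (ii), let $\mathfrak n\in L^2(0,T)$ be the sum of the $B^{s+1}$ norms of the two fields $\bY$. Apply the same energy to the dyadic blocks of the difference. We use three facts from \cite[Chapter 2]{BCD}: the space $B^{s+1}$ multiplies $H^{\pm1/2}$; the product maps $H^{1/2}\times B^s$ into $H^{-1/2}$; and
$$\sum_j2^{-j}\|[\Delta_j,c(\ell)]\nabla g\|_2^2\lesssim\mathfrak n^2\|g\|_{H^{-1/2}}^2 .$$
The difference of the functions $\ell$ is controlled in $H^{1/2}$ by the norm in (ii). Hence the squared norm $E$ of the difference satisfies $E'\lesssim(1+\mathfrak n^2)E$, and Gronwall's lemma concludes.
\end{proof}

\end{document}
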